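\documentclass[reqno]{article}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[bookmarks=false]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfS}{\mathsf S}
\newcommand{\sfP}{\mathsf P}
\newcommand{\rme}{\mathrm e}
\newcommand{\dd}{\mathrm d}
\newcommand{\J}{\mathrm J}
\newcommand{\K}{\mathcal K}
\newcommand{\EVI}{\mathrm{EVI}}
\newcommand{\Dom}[1]{\mathrm{Dom}(#1)}
\newcommand{\slope}{|\partial\phi|}

\begin{document}
\title{Minimizing Movements and Evolution Variational Inequalities\\ in metric spaces: sharp error estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}
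\maketitle

\begin{abstract}
We determine how fast the Minimizing Movement (JKO) scheme approaches a gradient flow in a metric space, when all that is known is that the flow solves the Evolution Variational Inequality $\EVI_\lambda$. No length, convexity, curvature or compactness condition is imposed. For $\lambda=0$ and $n$ steps of size $\tau=t/n$ we prove that
\begin{itemize}
\item[$-$] for data with finite slope the error is at most $\frac12\sqrt{t\tau}\,\slope(u_0)$;
\item[$-$] for data with finite energy it is of order $\sqrt{\tau\log n}$, where the known order was $\tau^{1/4}$;
\item[$-$] the scheme converges, with an explicit modulus, from every point in the closure of the domain.
\end{itemize}
The first two bounds are asymptotically sharp, constants included. Their orders remain optimal in compact geodesic spaces, so the first-order estimate of Hilbert and Hadamard spaces does not follow from the existence of the flow. The upper bounds extend to every $\lambda\in\R$ and to the Ekeland relaxation of the scheme.
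\end{abstract}
\tableofcontents

\section{Introduction}

Let $(X,\sfd)$ be a metric space and let $\phi:X\to(-\infty,+\infty]$ be proper and lower semicontinuous. The strongest metric notion of gradient flow of $\phi$, due to \textsc{Ambrosio, Gigli and Savar\'e} \cite{AGS}, is given by the Evolution Variational Inequalities
\begin{equation}\label{eq:EVIdiff}
\frac12\frac{\dd}{\dd t}\sfd^2(u_t,v)+\frac\lambda2\sfd^2(u_t,v)\le\phi(v)-\phi(u_t)\quad\text{for every }v\in\Dom\phi .
\end{equation}
When they can be solved, they define a $\lambda$-contracting semigroup $u_t=\sfS_tu_0$. The usual way to approximate it is the Minimizing Movement scheme of \textsc{De Giorgi} \cite{DG}, called the JKO scheme in Wasserstein spaces after \cite{JKO}:
\begin{equation}\label{eq:MM}
U^0=u_0,\qquad U^k\in\mathop{\rm argmin}_{z\in X}\ \frac1{2\tau}\sfd^2(U^{k-1},z)+\phi(z).
\end{equation}
This paper is about the distance between $U^n$ and $\sfS_tu_0$ at time $t=n\tau$. In the Introduction we take $\lambda=0$.

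In Hilbert spaces the error is of order one if $u_0$ has finite slope \cite{Ba,NSV}. The same is true in Hadamard spaces and for functionals that are convex along generalized geodesics, where \cite[Chapter 4]{AGS} gives
\begin{equation}\label{eq:order1}
\sfd(\sfS_tu_0,U^n)\le\frac{t}{n\sqrt2}\,\slope(u_0).
\end{equation}
\textsc{Laschos} \cite{La2} has recently reached order one on cones over finite metric graphs of girth larger than $\pi$. He also obtains order $1/2$ under a splitting condition on $\sfd^2$ which covers finite two-dimensional Euclidean complexes. All these results use the geometry of $\sfd$.

\textsc{Muratori and Savar\'e} \cite{MS} showed that the existence of the flow can replace curvature conditions. If $\Dom\phi$ is an approximate length subset of $X$, they prove \cite[Corollary 5.6 and Theorem 5.9]{MS}
\begin{equation}\label{eq:MS}
\sfd(\sfS_tu_0,U^n)\le\frac t{\sqrt n}\,\slope(u_0),\qquad
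\sfd(\sfS_tu_0,U^n)\le10\,\frac{\sqrt t}{\sqrt[4]n}\sqrt{\phi(u_0)-\inf\phi}\,.
\end{equation}
The first bound has the form of the Crandall--Liggett estimate \cite{CL}. To our knowledge these are still the best general results; see \cite{MS2,La1} for recent work that builds on them. The length assumption provides the convexity of $\phi$, which makes the slope decrease along the scheme. In \cite{MS} it is dropped only at the price of running \eqref{eq:MM} with the length distance in place of $\sfd$.

Three questions arise. Is the length assumption needed? What is the true rate for less regular data? Is the gap between \eqref{eq:order1} and \eqref{eq:MS} real? We answer all three.

\subsection*{Plan of the paper and main results}

\textbf{Section \ref{sec:prel}} recalls the properties of $\EVI$ flows that we use, and the Ekeland relaxation of \eqref{eq:MM} introduced in \cite{MS}.

\textbf{Section \ref{sec:local}} contains the main tool, \emph{a local error estimate valid in every metric space} (Proposition \ref{prop:local}). As in \cite{MS}, the square of the error made in one step is bounded by the drop of a monotone quantity. Two things are new. That quantity is an average of $\slope^2$ along the exact flow, and the error is measured after letting the flow act for a further half step.

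In \textbf{Section \ref{sec:global}} we deduce, \emph{assuming only that the flow exists},
\begin{align}
\sfd(\sfS_tu_0,U^n)&\le\frac t{2\sqrt n}\,\slope(u_0)&&\text{if }u_0\in\Dom\slope,\label{eq:A}\\
\sfd(\sfS_tu_0,U^n)&\le\Big(3+\frac12\sqrt{\log n}\Big)\sqrt{\tau\big(\phi(u_0)-\phi(U^n)\big)}&&\text{if }u_0\in\Dom\phi,\label{eq:B}\\
\sfd(\sfS_tu_0,U^n)&\le C\inf_v\Big\{\sfd(u_0,v)+\sqrt{t\tau}\,\slope(v)\Big\}&&\text{if }u_0\in\overline{\Dom\phi}.\label{eq:C}
\end{align}
These are Theorems \ref{thm:slope}, \ref{thm:energy} and \ref{thm:general}, which cover every $\lambda$ and the relaxed scheme. In particular \emph{the scheme converges from every admissible initial datum}. The bound \eqref{eq:A} also holds for nonuniform partitions (Proposition \ref{prop:variable}).

\textbf{Section \ref{sec:sharp}} proves that \eqref{eq:A} and \eqref{eq:B} \emph{are asymptotically sharp, including the factors $1/2$} (Theorem \ref{thm:sharp}). With $1/\sqrt{12}$ in place of $1/2$, the lower bounds hold in compact geodesic spaces in which the discrete solution is unique. Hence \emph{the order $1/2$ cannot be improved under the hypotheses of \cite{MS}}, not even for a fixed space and a fixed datum (Corollary \ref{cor:fixed}).

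Some finer points are not settled here. Within the class of geodesic spaces we only locate the best asymptotic constant between $1/\sqrt{12}$ and $1/2$. We do not address the optimal order under a lower curvature bound. Finally, when $\lambda<0$ or the scheme is relaxed, our exponential factor and step restriction are not optimized, and they are less favourable than those obtained in \cite{MS} for length spaces.

\subsection*{List of main notations}
\begin{tabular}{ll}
$x_s=\sfS_sx$, $g_x$, $\hat g_x$&a trajectory and its squared slope, Theorem \ref{thm:known}\\
$\J_{\tau,\eta}$&the relaxed resolvent, Definition \ref{def:scheme}\\
$\mu$, $\beta$&$\mu=\max(-\lambda,0)$ and $\beta=\mu+\eta$\\
$L(x)$&the averaged squared slope, \eqref{eq:L}\\
$\K(u_0,r)$&the $K$-functional of the initial datum, \eqref{eq:K}
\end{tabular}

\section{Preliminaries}\label{sec:prel}

Throughout, $(X,\sfd)$ is a metric space, not necessarily complete, and $\phi$ is proper and lower semicontinuous, with $\Dom\phi=\{\phi<+\infty\}$. Its slope is
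\[
\slope(x):=\limsup_{z\to x}\frac{(\phi(x)-\phi(z))^+}{\sfd(x,z)},
\]
set equal to $+\infty$ outside $\Dom\phi$ and to $0$ at isolated points of $\Dom\phi$.

\subsection{$\EVI$ gradient flows}

We use the integral form of \eqref{eq:EVIdiff}, see \cite[Theorem 3.3 and Remark 3.4]{MS}.

\begin{definition}[$\EVI_\lambda$-gradient flow]
An $\EVI_\lambda$-gradient flow of $\phi$ is a semigroup $(\sfS_t)_{t\ge0}$ of continuous maps of $\overline{\Dom\phi}$ into itself whose trajectories $x_s:=\sfS_sx$ are continuous in $[0,\infty)$, lie in $\Dom\phi$ for $s>0$, and satisfy
\begin{equation}\label{eq:EVI}
\frac12\sfd^2(x_t,v)\le\frac12\sfd^2(x,v)+\int_0^t\Big(\phi(v)-\phi(x_s)-\frac\lambda2\sfd^2(x_s,v)\Big)\dd s
\end{equation}
for every $t>0$ and $v\in\Dom\phi$.
\end{definition}

\emph{In Sections \ref{sec:prel}--\ref{sec:global} we assume that such a flow exists.} Since it remains a flow when $\lambda$ is decreased, we may take $\lambda=-\mu$ with $\mu\ge0$.

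\begin{theorem}[Properties of the flow, {\cite[Theorem 3.5 and Proposition 3.6]{MS}}]\label{thm:known}
Set $g_x(s):=\slope^2(x_s)$ and $\hat g_x(s):=\rme^{-2\mu s}g_x(s)$.
\begin{itemize}
\item[\rm(P1)] $\sfd(x_s,y_s)\le\rme^{\mu s}\sfd(x,y)$.
\item[\rm(P2)] $\hat g_x$ is nonincreasing and right continuous in $[0,\infty)$, and finite in $(0,\infty)$.
\item[\rm(P3)] If $x\in\Dom\phi$, then $\phi(x)-\phi(x_t)=\int_0^tg_x$ and $\sfd(x_s,x_t)\le\int_s^t\sqrt{g_x}$ for $0\le s\le t$.
\item[\rm(P4)] If $x\in\Dom\slope$, then $\phi(z)\ge\phi(x)-\slope(x)\,\sfd(x,z)-\frac\mu2\sfd^2(x,z)$ for every $z\in X$.
\end{itemize}
\end{theorem}

\subsection{The Minimizing Movement scheme and its relaxation}

\begin{definition}[Relaxed scheme, {\cite[Definitions 2.9 and 5.1]{MS}}]\label{def:scheme}
Let $\tau>0$, $\eta\ge0$ and $x\in X$. The set $\J_{\tau,\eta}(x)$ consists of the points $y\in\Dom\phi$ such that
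\begin{align}
\frac1{2\tau}\sfd^2(x,y)+\phi(y)&\le\frac1{2\tau}\sfd^2(x,z)+\phi(z)+\frac\eta2\,\sfd(x,y)\,\sfd(y,z)\quad\text{for every }z\in X,\label{eq:Ja}\\
\frac1{2\tau}\sfd^2(x,y)+\phi(y)&\le\phi(x).\label{eq:Jb}
\end{align}
A $(\tau,\eta)$-discrete solution starting from $u_0\in\overline{\Dom\phi}$ is a finite or infinite sequence with $U^0=u_0$ and $U^k\in\J_{\tau,\eta}(U^{k-1})$.
\end{definition}

For $\eta=0$ this is \eqref{eq:MM}. By \cite[Theorem 2.10]{MS},
\begin{equation}\label{eq:slopeJ}
\slope(y)\le\Big(1+\frac{\eta\tau}2\Big)\frac{\sfd(x,y)}\tau\quad\text{for every }y\in\J_{\tau,\eta}(x).
\end{equation}
We set $\beta:=\mu+\eta$ and \emph{always assume} $20\beta\tau\le1$, which is no restriction when $\beta=0$. Replacing $(\phi,\sfS_t,\mu,\eta)$ by $(\tau\phi,\sfS_{\tau t},\tau\mu,\tau\eta)$ reduces any statement about a uniform step to the case $\tau=1$.

\section{A local error estimate without convexity}\label{sec:local}

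\subsection{Comparing two trajectories at different times}

It is a known device to let two trajectories run at different speeds, see e.g.\ \cite[Theorem 2.19]{EKS} and \cite{DS,AES}. We need to vary the ratio of the speeds along the way.

\begin{lemma}[Two-time inequality]\label{le:two}
Let $x,y\in\Dom\phi$ and $D(s,t):=\frac12\sfd^2(x_s,y_t)$. Let $\sfP$ be a polygonal path from $(0,0)$ to $(s_1,t_1)$ along which $s$ and $t$ are nondecreasing. Then
\begin{equation}\label{eq:two}
D(s_1,t_1)\le D(0,0)+\int_\sfP\big(\phi(y_t)-\phi(x_s)\big)(\dd s-\dd t)+\mu\int_\sfP D\,(\dd s+\dd t).
\end{equation}
If $s_1-t_1=\tau$ and $r:=\tau+t-s$, this reads
\begin{equation}\label{eq:two'}
D(s_1,t_1)\le D(0,0)+\tau\big(\phi(y)-\phi(x)\big)+\int_\sfP r\,\big(g_x(s)\,\dd s-g_y(t)\,\dd t\big)+\mu\int_\sfP D\,(\dd s+\dd t).
\end{equation}
\end{lemma}
\begin{proof}
On a horizontal or vertical segment, the increment of $D$ is bounded by the corresponding integrals: this is \eqref{eq:EVI} for one trajectory, tested with a point of the other. Hence \eqref{eq:two} holds for staircase paths. The integrands are continuous by (P3), so we can pass to the limit along finer and finer staircases inscribed in $\sfP$. For \eqref{eq:two'}, write $\dd s-\dd t=-\dd r$ and integrate by parts using (P3); note that $r$ goes from $\tau$ to $0$.
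\end{proof}

\subsection{The averaged slope and one step of the scheme}

Let $\tau=1$. For $x\in\Dom\phi$ we define
\begin{equation}\label{eq:L}
L(x):=\int_0^{1/2}(1-2s)\,\hat g_x(s)\,\dd s,
\end{equation}
which is finite by (P3). The function $4(1-2s)$ is a probability density on $[0,1/2]$, and its distribution function dominates that of the uniform law on $[0,1]$. Therefore (P2) gives
\begin{equation}\label{eq:Lbounds}
\hat g_x(1/2)\le4L(x),\qquad\int_0^1\hat g_x\le4L(x)\le\slope^2(x).
\end{equation}

\begin{proposition}[Local error estimate]\label{prop:local}
Let $\tau=1$, $q:=\rme^{30\beta}$, $x\in\Dom\phi$ and $y\in\J_{1,\eta}(x)$. Then
\begin{align}
\sfd^2(\sfS_1x,y)&\le qL(x),\label{eq:loc1}\\
\sfd^2(\sfS_{3/2}x,\sfS_{1/2}y)&\le qL(x)-L(y).\label{eq:loc2}
\end{align}
Moreover
\begin{equation}\label{eq:loc3}
L(x)\le5\big(\phi(x)-\phi(y)\big),\qquad\slope^2(y)\le(1+2\beta)\big(\phi(x)-\phi(y)\big).
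\end{equation}
\end{proposition}
\begin{proof}
Let $M:=\max_{0\le s\le1}\sfd(x_s,y)$. We test \eqref{eq:Ja} with $z=x_1$. By (P3) we have $\sfd^2(x,x_1)\le\int_0^1g_x=\phi(x)-\phi(x_1)$, so that
\begin{equation}\label{eq:test}
\sfd^2(x,y)+2\big(\phi(y)-\phi(x)\big)\le-\int_0^1g_x+\eta M^2.
\end{equation}

\emph{Proof of \eqref{eq:loc1}.} We apply \eqref{eq:two'} to the segment from $(0,0)$ to $(1,0)$. Together with \eqref{eq:test} this yields
\begin{equation}\label{eq:e0}
\sfd^2(x_1,y)\le\int_0^1(1-2s)g_x(s)\,\dd s+\beta M^2\le\rme^\mu L(x)+\beta M^2.
\end{equation}
By (P3) and \eqref{eq:Lbounds}, $M\le\sfd(x_1,y)+2\rme^\mu\sqrt{L(x)}$. Using $(a+b)^2\le3a^2+\frac32b^2$ we get $M^2\le9\rme^{2\mu}L(x)+3\beta M^2$. Since $\beta\le1/20$,
\begin{equation}\label{eq:M}
M^2\le12L(x).
\end{equation}
Now \eqref{eq:loc1} follows from \eqref{eq:e0}.

\emph{Proof of \eqref{eq:loc2}.} We take the path
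\[
\sfP:\quad(0,0)\longrightarrow(\tfrac12,0)\longrightarrow(\tfrac32,\tfrac12).
\]
On its first side $r=1-s$ and $2D\le M^2$. On the second, $2r=1-2t=\frac32-s$. There $s-t\in[\frac12,1]$, so (P1) gives $2D\le\rme^{2\mu t}\sfd^2(x_{s-t},y)\le\rme^\mu M^2$. Also $\int_\sfP(\dd s+\dd t)=2$.

In the combination of \eqref{eq:two'}, multiplied by $2$, and \eqref{eq:test}, the function $g_x$ carries the weight $1-2s$ on $[0,\frac12]$, the weight $\frac12-s$ on $[\frac12,1]$ and the weight $\frac32-s$ on $[1,\frac32]$. Hence
\[
\sfd^2(x_{3/2},y_{1/2})\le\int_0^{1/2}(1-2s)\big(g_x(s)-g_y(s)\big)\dd s+\int_0^{1/2}s\,\Big(g_x(\tfrac32-s)-g_x(\tfrac12+s)\Big)\dd s+(\eta+2\mu\rme^\mu)M^2.
\]
The first integral is at most $\rme^\mu L(x)-L(y)$. By (P2), the bracket in the second is at most $(\rme^{3\mu}-\rme^\mu)\hat g_x(1/2)$. By \eqref{eq:Lbounds} the second integral is then at most $\frac12(\rme^{3\mu}-\rme^\mu)L(x)$. In view of \eqref{eq:M}, it remains to note that
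\[
\tfrac12(\rme^\mu+\rme^{3\mu})+12\eta+24\mu\rme^\mu\le1+30\beta\le q .
\]

\emph{Proof of \eqref{eq:loc3}.} Put $E:=\phi(x)-\phi(y)$. By \eqref{eq:test} and \eqref{eq:M}, $L(x)\le\int_0^1g_x\le2E+\frac35L(x)$, which is the first inequality. The second is a flow interchange estimate in the spirit of \cite{MMS}. We test \eqref{eq:Ja} with $z=y_t$ and bound $\sfd^2(y_t,x)-\sfd^2(y,x)$ by \eqref{eq:EVI}. Dividing by $t$ and letting $t\downarrow0$, by (P2) and (P3) we obtain
\[
\slope^2(y)\le E+\frac\mu2\sfd^2(x,y)+\frac\eta2\,\sfd(x,y)\,\slope(y).
\]
We conclude because $\slope(y)\le2\sfd(x,y)$ by \eqref{eq:slopeJ}, and $\sfd^2(x,y)\le2E$ by \eqref{eq:Jb}.
\end{proof}

\section{Uniform error estimates}\label{sec:global}

Only the error of the last step has to be measured at once. All the earlier ones are transported by the flow for at least one step, so \eqref{eq:loc2} applies to them.

\begin{lemma}[Summation of the local errors]\label{le:sum}
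Let $U^0,\dots,U^n$ be a $(1,\eta)$-discrete solution with $U^0\in\Dom\phi$. Set $\Lambda_k:=q^{-k}L(U^k)$ for $0\le k<n$ and $\Lambda_n:=0$. Then $\Lambda_k$ is nonincreasing and
\[
\sfd(\sfS_nU^0,U^n)\le\rme^{15\beta n}\sum_{k=1}^n\sqrt{\Lambda_{k-1}-\Lambda_k}\,.
\]
\end{lemma}
\begin{proof}
Monotonicity follows from \eqref{eq:loc2}. For $1\le k<n$, (P1) and \eqref{eq:loc2} give
\[
\sfd(\sfS_{n-k+1}U^{k-1},\sfS_{n-k}U^k)\le\rme^{\mu(n-k)}q^{k/2}\sqrt{\Lambda_{k-1}-\Lambda_k}\,.
\]
For $k=n$ the same inequality is \eqref{eq:loc1}. We sum over $k$ and use $\rme^\mu\le q^{1/2}=\rme^{15\beta}$.
\end{proof}

In the three theorems below, $(U^k)$ is any $(\tau,\eta)$-discrete solution starting from $u_0$, $n\ge1$ and $t=n\tau$. In their proofs we take $\tau=1$.

\subsection{Initial data with finite slope}

\begin{theorem}[Error estimate in $\Dom\slope$]\label{thm:slope}
If $u_0\in\Dom\slope$, then
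\[
\sfd(\sfS_tu_0,U^n)\le\rme^{15\beta t}\,\frac t{2\sqrt n}\,\slope(u_0).
\]
\end{theorem}
\begin{proof}
By the Cauchy--Schwarz inequality the sum in Lemma \ref{le:sum} is at most $\sqrt{n\Lambda_0}$, and $\Lambda_0\le\frac14\slope^2(u_0)$ by \eqref{eq:Lbounds}.
\end{proof}

Times between the grid points are covered by (P2) and (P3), and a perturbation of the initial datum by (P1). For $\beta=0$ the steps need not be equal.

\begin{proposition}[Nonuniform partitions]\label{prop:variable}
Let $\mu=0$, $U^0=u_0\in\Dom\slope$ and $U^k\in\J_{\tau_k,0}(U^{k-1})$ for $1\le k\le n$. If $t=\sum_k\tau_k$ and $h=\max_k\tau_k$, then $\sfd(\sfS_tu_0,U^n)\le\frac12\sqrt{th}\,\slope(u_0)$.
\end{proposition}
\begin{proof}
Set $N_c(x):=\int_0^c(1-s/c)g_x(s)\,\dd s$ and $N_0:=0$. Let $x\in\Dom\phi$, $y\in\J_{\tau,0}(x)$ and $c\ge0$. We use \eqref{eq:two'} on the path $(0,0)\to(\tau/2,0)\to(\tau+c,c)$, together with the rescaled form of \eqref{eq:test}, and find
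\[
\sfd^2(x_{\tau+c},y_c)\le\int_0^\infty wg_x-\tau N_c(y).
\]
Here $w(s)=\tau-2s$ on $[0,\tau/2]$, $w\le0$ on $[\tau/2,\tau]$, $w(s)=\tau(\tau+c-s)^+/(\tau/2+c)$ for $s>\tau$, and $\int w=\tau c/2$. Put $c':=\max(c,\tau/2)$. The function $w(s)-\tau(1-s/c')^+$ is nonpositive on $[0,\tau]$, nonnegative afterwards, and has nonpositive integral. As $g_x\ge0$ is nonincreasing, $\int wg_x\le\tau N_{c'}(x)$.

Now let $c_k:=\frac12\max_{j>k}\tau_j$ and $c_n:=0$. Then $c_{k-1}=\max(c_k,\tau_k/2)$ and $c_k\le\sum_{j>k}\tau_j$. As in Lemma \ref{le:sum},
\[
\sfd(\sfS_tu_0,U^n)\le\sum_{k=1}^n\sqrt{\tau_k\big(N_{c_{k-1}}(U^{k-1})-N_{c_k}(U^k)\big)}\le\sqrt{t\,N_{h/2}(u_0)}\le\tfrac12\sqrt{th}\,\slope(u_0).\qedhere
\]
\end{proof}

\subsection{Initial data with finite energy}

\begin{theorem}[Error estimate in $\Dom\phi$]\label{thm:energy}
If $u_0\in\Dom\phi$, then
\[
\sfd(\sfS_tu_0,U^n)\le\rme^{15\beta t}\Big(3+\frac12\sqrt{\log n}\Big)\sqrt{\tau\big(\phi(u_0)-\phi(U^n)\big)}\,.
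\]
\end{theorem}
\begin{proof}
Let $E_k:=\phi(U^{k-1})-\phi(U^k)\ge0$ and $E:=\sum_{k=1}^nE_k$. By \eqref{eq:loc3} and \eqref{eq:Lbounds}, $\Lambda_0\le5E$ and $\Lambda_k\le E_k/4$ for $k\ge1$. Summation by parts gives
\[
\sum_{k=2}^n(k-1)(\Lambda_{k-1}-\Lambda_k)=\sum_{k=1}^{n-1}\Lambda_k\le\frac E4 .
\]
By the Cauchy--Schwarz inequality, the sum in Lemma \ref{le:sum} is at most
\[
\sqrt{5E}+\Big(\sum_{k=2}^n\frac1{k-1}\Big)^{1/2}\frac{\sqrt E}2\le\Big(\sqrt5+\frac12+\frac12\sqrt{\log n}\Big)\sqrt E.\qedhere
\]
\end{proof}

For fixed $t$ the energy drop $\phi(u_0)-\phi(U^n)$ stays bounded as $\tau\downarrow0$, even if $\inf\phi=-\infty$. Indeed $U^n$ stays bounded by the next theorem, and $\phi$ is bounded from below on bounded sets by (P4).

\subsection{Arbitrary initial data}

We measure the regularity of $u_0\in\overline{\Dom\phi}$ by the Peetre-type functional
\begin{equation}\label{eq:K}
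\K(u_0,r):=\inf\big\{\sfd(u_0,v)+r\,\slope(v):v\in\Dom\slope\big\}.
\end{equation}
Choosing $v=\sfS_su_0$ with $s$ small shows that $\K(u_0,r)\to0$ as $r\downarrow0$.

\begin{theorem}[Error estimate in $\overline{\Dom\phi}$]\label{thm:general}
For every $B\ge0$ there are constants $C,C'$, depending only on $B$, such that if $\beta t\le B$ and $u_0\in\overline{\Dom\phi}$ then
\[
\sfd(\sfS_tu_0,U^n)\le C\sum_{1\le2^j\le n}2^{-j/2}\,\K(u_0,2^j\tau)\le C'\,\K\big(u_0,\sqrt{t\tau}\big).
\]
\end{theorem}
\begin{proof}
The second inequality follows from \eqref{eq:K} by summing two geometric series. In the proof of the first, $C$ denotes constants depending only on $B$, and $1\le m\le n$. Fix $v\in\Dom\slope$ and set
\[
\delta:=\sfd(u_0,v),\quad\sigma:=\slope(v),\quad\rho_m:=\delta+m\sigma,\quad R_m:=\max_{0\le k\le m}\sfd(U^k,v).
\]
By (P1)--(P3), $\sfd(\sfS_mu_0,v)\le C\rho_m$.

\emph{The first step and a dyadic bound.} Let $a:=\sfd(u_0,U^1)$. From \eqref{eq:Ja} with $z=v$ and (P4) at $v$ we get
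\[
a^2\le\delta^2+2\sigma(a+\delta)+\beta(a+\delta)^2 ,
\]
whence $a\le C\rho_1$. Since $v$ is arbitrary, $\sfd(\sfS_1u_0,U^1)\le C\K(u_0,1)$. We now apply Lemma \ref{le:sum} to $U^1,\dots,U^m$, and the Cauchy--Schwarz inequality to each block of indices $2^j\le k<2^{j+1}$. This gives
\begin{equation}\label{eq:dyadic}
\sfd(\sfS_mu_0,U^m)\le C\K(u_0,1)+C\sum_{1\le2^j<m}2^{j/2}\sqrt{L(U^{2^j})}\,.
\end{equation}

\emph{A discrete regularizing effect.} We claim that
\begin{equation}\label{eq:smooth}
\sqrt{L(U^m)}\le C\big(\sigma+R_m/m\big).
\end{equation}
Write $R:=R_m$. By \eqref{eq:slopeJ}, $\slope(U^1)\le4R$, which settles the case $m=1$. For $1\le k\le m$ let $F_k:=\phi(U^k)-\phi(v)-\frac\mu2R^2$. By (P4) at $U^k$ we have $F_k\le R\,\slope(U^k)$, and in particular $F_1\le4R^2$. By \eqref{eq:Lbounds} and \eqref{eq:loc3},
\begin{equation}\label{eq:Fk}
4L(U^k)\le\slope^2(U^k)\le2(F_{k-1}-F_k)\quad\text{for }k\ge2 .
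\end{equation}
It follows by induction that $F_k\le4R^2/k$. Indeed, if this failed for some $k\ge2$, then $R>0$ and
\[
F_{k-1}\ge F_k+\frac{F_k^2}{2R^2}>4R^2\Big(\frac1k+\frac2{k^2}\Big)\ge\frac{4R^2}{k-1}.
\]
On the other hand, (P4) at $v$ gives $F_m\ge-\sigma R-\mu R^2$, and $\mu\le B/m$. By \eqref{eq:loc2}, $L(U^m)\le CL(U^k)$ for $1\le k\le m$. For $m\ge2$, summing \eqref{eq:Fk} over $\lfloor m/2\rfloor<k\le m$ we find
\[
mL(U^m)\le C\big(F_{\lfloor m/2\rfloor}-F_m\big)\le C\big(R^2/m+\sigma R\big),
\]
which proves \eqref{eq:smooth}.

\emph{Conclusion.} Inserting \eqref{eq:smooth} in \eqref{eq:dyadic} yields
\[
R_m\le C\rho_m+C\sum_{1\le2^j<m}2^{-j/2}R_{2^j}.
\]
The coefficients $2^{-j/2}$ are summable and $\rho_m$ is nondecreasing. The discrete Gronwall lemma along the powers of $2$ therefore gives $R_{2^j}\le C\rho_{2^j}$. Going back to \eqref{eq:smooth} and taking the infimum over $v$, we obtain $\sqrt{L(U^{2^j})}\le C2^{-j}\K(u_0,2^j)$. Now \eqref{eq:dyadic} with $m=n$ gives the claim.
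\end{proof}

For example, if $\K(u_0,r)=O(r^\theta)$, the error is $O(\tau^\theta)$ when $\theta<1/2$ and $O(\tau^{1/2})$ when $\theta>1/2$. The next statement removes from \cite[Corollary 5.7]{MS} both the length assumption and the finiteness of the initial slope.

\begin{corollary}[Convergence of Minimizing Movements]
Let $u_0\in\overline{\Dom\phi}$ and $\eta\ge0$. As $\tau\downarrow0$, the piecewise constant interpolants of any $(\tau,\eta)$-discrete solutions starting from $u_0$ converge to $t\mapsto\sfS_tu_0$, uniformly on bounded intervals. If $\eta>0$ and the sublevels of $\phi$ are complete, such solutions exist whenever $20\beta\tau\le1$.
\end{corollary}
\begin{proof}
Convergence follows from Theorem \ref{thm:general} and the continuity of the trajectory. By (P4), $\Phi:=\frac1{2\tau}\sfd^2(x,\cdot)+\phi$ is bounded from below for every $x$ when $\mu\tau<1$. For $x\in\Dom\phi$ the set $\J_{\tau,\eta}(x)$ is then nonempty by \cite[Theorem 2.10]{MS}. If $x\notin\Dom\phi$, a nonempty sublevel of $\Phi$ is complete and has distance $c>0$ from $x$. Ekeland's principle \cite[Theorem 2.8]{MS} provides a point $y$ in it with $\Phi(y)\le\Phi(z)+\frac12\eta c\,\sfd(y,z)$ for all $z$, and this implies \eqref{eq:Ja}.
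\end{proof}

\section{Optimality of the estimates}\label{sec:sharp}

In this section $\lambda=\eta=0$. The idea is to let a Euclidean trajectory turn as sharply as convexity permits. A chord is shorter than the arc it cuts, and the scheme can spend the difference on a displacement in a direction along which $\phi$ is constant. The flow never corrects such displacements, so they add up.

\subsection{A Euclidean model}

Fix numbers $a_0>a_1>\dots>a_n>a_{n+1}=0$ and put
\[
\alpha_k:=\sqrt{a_k},\qquad\delta_k:=\sqrt{a_{k-1}-a_k},\qquad c_k:=\alpha_k/\alpha_{k-1}.
\]
For $1\le k\le n$ we have $0<c_k<1$ and $a_k(1-c_k^2)=c_k^2\delta_k^2$. On $\R^{n+1}\times\R$ consider the convex function
\[
\phi(p,y):=\sum_{j=1}^{n+1}\delta_j\,p_j^+ ,
\]
which is $\alpha_0$-Lipschitz. Its Euclidean gradient flow $\sfS_t$ satisfies \eqref{eq:EVI}. It keeps $y$ fixed and maps each coordinate $p_j\ge0$ to $(p_j-\delta_jt)^+$.

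Given times $0<t_1<\dots<t_{n+1}$, the trajectory $p_j(t)=\delta_j(t_j-t)^+$ describes a polygonal line $\Gamma\subset\R^{n+1}$ with sides $\Gamma_0,\dots,\Gamma_n$, ending at the origin. On $\Gamma_k$ the velocity is $v_k=-\sum_{j>k}\delta_je_j$. We have $|v_k|=\alpha_k$, the function $\phi$ decreases along $\Gamma_k$ with slope $\alpha_k$, and the angle between $v_{k-1}$ and $v_k$ has cosine $c_k$. The lengths of the sides can be prescribed freely through the $t_j$.

Let $p^0$ be the initial point of $\Gamma$ and let $b^k$ be the vertex between $\Gamma_{k-1}$ and $\Gamma_k$. Given numbers $l_k\in(0,\alpha_{k-1}/2]$, we choose the sides and points $p^k\in\Gamma_k$ so that
\[
|b^k-p^{k-1}|=l_k,\qquad|p^k-b^k|=\alpha_k/2\quad(1\le k\le n),\qquad p^n=0.
\]
Given also $h_k>0$, we set $y_k:=h_1+\dots+h_k$, $y_0:=0$, and
\[
U^k:=(p^k,y_k),\qquad\Sigma:=\Gamma\times[0,y_n].
\]
The strip $\Sigma$ is invariant under the flow. On any invariant set containing $\Sigma$, and for any distance $\sfd$ not smaller than the Euclidean one,
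\begin{equation}\label{eq:model}
\sfd(\sfS_nU^0,U^n)\ge\sum_{k=1}^nh_k,\qquad\slope\le\alpha_0,\qquad\phi(U^0)-\min\phi=\sum_{k=1}^n\Big(\alpha_{k-1}l_k+\frac{a_k}2\Big)\le\sum_{k=1}^na_{k-1}.
\end{equation}
It remains to make $(U^k)$ a discrete solution. We do this in two ways.

\begin{lemma}[A compact metric space]\label{le:ex1}
Let $l_k:=\alpha_k/2$ and $h_k^2:=\frac12a_k(1-c_k)$, so that $h_k\ge\frac12c_k\delta_k$. Let $\xi(p,y)$ be the arc length of $\Gamma$ from $p^0$ to $p$, and endow $\Sigma$ with the distance
\[
\sfd(x,z):=\max\big(|x-z|,\,|\xi(x)-\xi(z)|\big).
\]
Then $\Sigma$ is compact, $\sfS_t$ is an $\EVI_0$-gradient flow of $\phi$ on it, and $(U^k)$ is a $(1,0)$-discrete solution.
\end{lemma}
\begin{proof}
The bound on $h_k$ follows from $1-c_k\ge\frac12(1-c_k^2)$, and compactness from the continuity of $\xi$. We have $\phi=F\circ\xi$, where $F$ is convex and has slope $-\alpha_k$ on the interval corresponding to $\Gamma_k$. Moreover $t\mapsto\xi(\sfS_tx)$ is a trajectory of the gradient flow of $F$. Thus \eqref{eq:EVI} holds for both $|x-z|$ and $|\xi(x)-\xi(z)|$ with the same integral term, and therefore it holds for their maximum.

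Next, $|p^k-p^{k-1}|^2=\frac12a_k(1+c_k)$, so that
\[
|U^k-U^{k-1}|=\alpha_k=\xi(U^k)-\xi(U^{k-1}).
\]
For $z\in\Sigma$ and $\zeta:=\xi(z)-\xi(U^{k-1})$, the convexity of $F$ gives
\[
\phi(z)+\tfrac12\sfd^2(U^{k-1},z)\ge\phi(U^k)-\alpha_k(\zeta-\alpha_k)+\tfrac12\zeta^2\ge\phi(U^k)+\tfrac12a_k,
\]
with equality at $z=U^k$.
\end{proof}

\subsection{A geodesic space}

To get a geodesic example we attach to $\Sigma$ flat triangles that act as shortcuts. Let $w_k\in(1,\sqrt2)$ solve $w_k^2+c_kw_k=2$, and set
\[
l_k:=\tfrac12w_k\alpha_k,\qquad h_k^2:=\tfrac14a_k(w_k^2-1).
\]
Since $c_kw_k<1$, we have $l_k<\alpha_{k-1}/2$. Since $1-c_k^2=(w_k^2-1)(4-w_k^2)/w_k^2\le3(w_k^2-1)$,
\begin{equation}\label{eq:hk}
h_k\ge c_k\delta_k/\sqrt{12}.
\end{equation}
Let $P_k:=(b^k,y_{k-1})$ and let $\Delta_k$ be the solid triangle with vertices $U^{k-1},P_k,U^k$.

\begin{lemma}[A compact geodesic space]\label{le:ex2}
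Endow $X:=\Sigma\cup\Delta_1\cup\dots\cup\Delta_n$ with the length distance $\sfd$ induced by the Euclidean one. Then $X$ is compact and geodesic, $\sfS_t$ is an $\EVI_0$-gradient flow of $\phi$ on it, and $\J_{1,0}(U^{k-1})=\{U^k\}$ for $1\le k\le n$.
\end{lemma}
\begin{proof}
\emph{The space.} $X$ is the connected union of finitely many convex pieces: the triangles $\Delta_j$ and the rectangles $[p^{j-1},b^j]\times[0,y_n]$ and $[b^j,p^j]\times[0,y_n]$. It is therefore a compact length space, and so it is geodesic. As $v_{k-1}$ and $v_k$ are not parallel, $\Delta_k$ meets $\Sigma$ exactly in the two sides issuing from $P_k$. Comparing the values of $\phi$, we see that it meets the other triangles at most in $U^{k-1}$ and $U^k$.

\emph{The flow.} At a point of $\Delta_k\setminus[P_k,U^k]$ the positive coordinates $p_j$ are exactly those with $j\ge k$. The point thus moves with velocity $(v_{k-1},0)$, parallel to $P_k-U^{k-1}$, until it reaches $[P_k,U^k]\subset\Sigma$. So $X$ is invariant.

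That \eqref{eq:EVI} passes to the length distance is a result of \cite[Theorem 3.5]{AES}; here is a short proof for our case. Set $\bar\phi_s(x):=\int_0^1\phi(\sfS_{\theta s}x)\,\dd\theta$. On a straight path, \eqref{eq:two} for the Euclidean distance reads
\[
\tfrac12|\sfS_sx-\sfS_{s'}x'|^2\le\tfrac12|x-x'|^2+(s-s')\big(\bar\phi_{s'}(x')-\bar\phi_s(x)\big).
\]
Let $\gamma:[0,1]\to X$ be a geodesic from $v$ to $x$ and let $z_\theta:=\sfS_{\theta t}\gamma_\theta$. We apply the inequality to $N$ consecutive pairs of points and sum, obtaining
\[
\frac12\Big(\sum_{i=1}^N|z_{i/N}-z_{(i-1)/N}|\Big)^2\le\frac N2\sum_{i=1}^N|z_{i/N}-z_{(i-1)/N}|^2\le\frac12\sfd^2(x,v)+t\big(\phi(v)-\bar\phi_t(x)\big).
\]
The continuous curve $z$ joins $v$ to $\sfS_tx$ in $X$. Letting $N\to\infty$ gives \eqref{eq:EVI} for $\sfd$.

\emph{Minimality.} Fix $k$ and put $A:=P_k-U^{k-1}$, $B:=U^k-P_k$. Then $|A|^2=|B|^2=\frac14w_k^2a_k$ and $\langle A,B\rangle=\frac14c_kw_ka_k$. By the choice of $w_k$,
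\[
\langle A+B,A\rangle=\langle A+B,B\rangle=a_k/2,\qquad\sfd(U^{k-1},U^k)=|A+B|=\alpha_k .
\]
We construct an $\alpha_k$-Lipschitz function $\psi\le\phi$. On $\Delta_k$ let
\[
\psi(z):=\phi(U^k)+\langle A+B,U^k-z\rangle .
\]
Then $\psi=\phi$ at $U^k$ and at $P_k$, while
\[
\psi(U^{k-1})=\phi(P_k)+a_k/2<\phi(P_k)+\alpha_{k-1}l_k=\phi(U^{k-1}).
\]
As $\phi$ is affine on $\Delta_k$, we get $\psi\le\phi$ there. On the other pieces let $\psi:=\chi\circ\phi$. Here $\chi(r)=r$ for $r\le\phi(P_k)$, $\chi(r)=\psi(U^{k-1})$ for $r\ge\phi(U^{k-1})$, and $\chi$ is affine in between, so that $\chi(r)\le r$. The two definitions agree on the two sides issuing from $P_k$.

The function $\psi$ is constant on the pieces with index $j<k$. On $[p^{k-1},b^k]\times[0,y_n]$ its Lipschitz constant is $a_k/(2l_k)=\alpha_k/w_k<\alpha_k$, and on $\Delta_k$ it is $\alpha_k$. On the remaining pieces $p_1=\dots=p_k=0$, so $\psi=\phi$ is $\alpha_k$-Lipschitz there. Hence $\psi$ is $\alpha_k$-Lipschitz for the length distance. For $z\in X$ and $\zeta:=\sfd(U^{k-1},z)$ we deduce
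\[
\phi(z)+\tfrac12\zeta^2\ge\psi(U^{k-1})-\alpha_k\zeta+\tfrac12\zeta^2\ge\psi(U^{k-1})-\tfrac12a_k=\phi(U^k)+\tfrac12a_k ,
\]
with equality at $z=U^k$.

\emph{Uniqueness.} If equality holds at $z$, then $\zeta=\alpha_k$ and $\psi$ decreases at rate $\alpha_k$ along a unit-speed geodesic $\gamma$ from $U^{k-1}$ to $z$. For small $s>0$ we have $\phi(P_k)<\psi(\gamma_s)<\psi(U^{k-1})$. Outside the closed set $\Delta_k$ these values occur only in the rectangle over $[p^{k-1},b^k]$, where the rate $\alpha_k$ is impossible. So $\gamma_s\in\Delta_k$, and equality in the Cauchy--Schwarz inequality forces $\gamma_s=U^{k-1}+s(A+B)/\alpha_k$. Near the interior points of $[U^{k-1},U^k]$ the space $X$ coincides with $\Delta_k$. Thus $\gamma$ follows this side to its end, and $z=U^k$.
\end{proof}

\subsection{Lower bounds}

\begin{theorem}[Sharpness]\label{thm:sharp}
There are positive numbers $\omega_n\to1$ with the following property. Let $t>0$, $n\ge2$, $\tau=t/n$ and $\kappa=1/2$. Each of the inequalities
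\begin{align}
\sfd(\sfS_tu_0,U^n)&\ge\kappa\,\omega_n\,\frac t{\sqrt n}\,\slope(u_0)>0,\label{eq:low1}\\
\sfd(\sfS_tu_0,U^n)&\ge\kappa\,\omega_n\sqrt{\log n}\,\sqrt{\tau\big(\phi(u_0)-\min\phi\big)}>0\label{eq:low2}
\end{align}
is satisfied by a $(\tau,0)$-discrete solution for some Lipschitz functional $\phi$ that has an $\EVI_0$-gradient flow on a compact metric space.

The same holds with $\kappa=1/\sqrt{12}$ on a compact geodesic space made of finitely many flat polygons. In that case $U^1,\dots,U^n$ are uniquely determined by $u_0$.
\end{theorem}
\begin{proof}
By scaling we may take $\tau=1$. We use Lemma \ref{le:ex1} for $\kappa=1/2$, and Lemma \ref{le:ex2} with \eqref{eq:hk} for $\kappa=1/\sqrt{12}$. In both cases \eqref{eq:model} gives $\sfd(\sfS_nU^0,U^n)\ge\kappa\sum_{k=1}^nc_k\delta_k$.

For \eqref{eq:low1} take $a_k=n+1-k$. Then $\delta_k=1$ and $c_k\ge c_k^2=1-1/(n+2-k)$, so that
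\[
\sum_{k=1}^nc_k\delta_k\ge n-\log(n+1),\qquad\text{while}\quad\sqrt n\,\slope(U^0)\le\sqrt n\,\alpha_0=\sqrt{n(n+1)}.
\]
For \eqref{eq:low2} take $a_k=1/(k+1)$ for $0\le k\le n$. Then $c_k\delta_k=1/(k+1)$, so that
\[
\sum_{k=1}^nc_k\delta_k\ge\log\frac{n+2}2,\qquad\text{while}\quad\phi(U^0)-\min\phi\le1+\log n.\qedhere
\]
\end{proof}

The spaces above depend on $n$. A product shows that fixing the space does not give a better order.

\begin{corollary}[A single geodesic space]\label{cor:fixed}
Let $\varepsilon_n>0$ tend to $0$. There are a compact geodesic space, a Lipschitz functional with an $\EVI_0$-gradient flow on it, and a point $u_0$ such that, for infinitely many $n$, every $(1/n,0)$-discrete solution starting from $u_0$ satisfies
\[
\sfd(\sfS_1u_0,U^n)\ge\varepsilon_n/\sqrt n .
\]
\end{corollary}
\begin{proof}
Choose $n_j\uparrow\infty$ with $\varepsilon_{n_j}\le2^{-j}\omega_{n_j}/\sqrt{12}$. Let $(X_j,\sfd_j,\phi_j)$ be the geodesic example for \eqref{eq:low1} with $t=1$ and $n=n_j$. Its diameter is at most $4n_j\alpha_0$, the function $\phi_j$ is $n_j\alpha_0$-Lipschitz, and $\min\phi_j=0$. The proof of \eqref{eq:low1} shows that its error is at least $\omega_{n_j}n_j\alpha_0/\sqrt{12n_j}$.

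Multiplying $\sfd_j$ by $\theta$ and $\phi_j$ by $\theta^2$ changes neither the flow nor the scheme. We do so with $\theta n_j\alpha_0=2^{-j}$. The product $\prod_jX_j$ with $\sfd^2=\sum_j\sfd_j^2$ is then compact and geodesic, and $\phi=\sum_j\phi_j$ is Lipschitz. The product flow satisfies \eqref{eq:EVI} by summation, and the minimization \eqref{eq:MM} splits over the factors. For $n=n_j$ the $j$-th factor alone gives the stated error.
\end{proof}

\begin{remark}[One space for all $n$]
Without the geodesic requirement, a single compact space attains the order $1/2$ for every $n$. In Lemma \ref{le:ex1} replace $\R^{n+1}$ by $L^2(0,2)$ and take $\phi(p,y)=\int p^+$. Let $\Gamma$ be the trajectory $p(s)=(\,\cdot-s)^+$, $0\le s\le2$, and let $\Sigma=\Gamma\times[0,2]$. Then $\langle\dot p(s),\dot p(s')\rangle=2-\max(s,s')$.

For $\tau=1/n$ the one-dimensional scheme for $F$ selects the points $p(s_k)$ with $s_0=0$ and $\int_{s_{k-1}}^{s_k}\sqrt{2-s}\,\dd s=\tau\sqrt{2-s_k}$. Hence $s_n\le1$ and $s_k-s_{k-1}\ge\tau/\sqrt2$. The proof of Lemma \ref{le:ex1} applies when $h_k^2$ is the difference between the squares of the arc and of the chord, that is,
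\[
h_k^2=\iint_{[s_{k-1},s_k]^2}\Big(\sqrt{(2-s)(2-s')}-\big(2-\max(s,s')\big)\Big)\dd s\,\dd s'\ge\frac{(s_k-s_{k-1})^3}{6\sqrt2}\ge\frac{\tau^3}{24}.
\]
The sum of the $h_k$ is less than the length of $\Gamma$, which is less than $2$. This discrete solution therefore stays in $\Sigma$, and it satisfies $\sfd(\sfS_1u_0,U^n)\ge1/\sqrt{24n}$.
\end{remark}

\end{document}
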